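\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,parskip}
\usepackage[sort]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{The Complexity of Market Equilibrium with Taxes and Tariffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Governments tax purchases and return the revenue to households. Equilibria of such economies have been computed with fixed-point algorithms since the work of Shoven and Whalley in the 1970s. When utilities are linear and nothing is taxed, an equilibrium can be found in strongly polynomial time. The complexity of the same model with taxes has remained open.

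We settle it in terms of the number of treasuries that collect and redistribute revenue. Finding an equilibrium is PPAD-complete with three countries, even if each levies the same arbitrarily small flat tariff on all imports and rebates the proceeds equally to its residents. With one or two treasuries and arbitrary rates, we find an exact equilibrium in polynomial time, using the recent algorithm for $\ell_\infty$-contractions. For any fixed number of treasuries we give a fully polynomial approximation scheme. When the number of countries is unbounded, the problem is PPAD-complete at constant accuracy, and the hardness extends to CES utilities that satisfy gross substitutability.
\end{abstract}

\section{Introduction}

Evaluating tax and trade policy is one of the oldest practical uses of equilibrium computation. Taxes add a circularity to a market. What a household buys depends on the transfers it receives, and those transfers are financed by taxes on what households buy. \citet{SW73,SW74} handled this by treating government revenue as a further unknown in the fixed-point algorithm of \citet{Scarf73}, first for one government and then for several countries with tariffs. Their approach became a foundation of applied general equilibrium analysis \citep{SW84}.

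This paper asks how much of the generality of a fixed-point algorithm is needed because of the taxes themselves. The natural place to ask is the exchange economy with linear utilities, which is very well understood when nothing is taxed. Its equilibria are rational \citep{Eaves76} and can be found in polynomial time \citep{Jain07,DM15}, indeed in strongly polynomial time \citep{GV23}.

Much less is known once taxes are present. \citet{CRV06} began the algorithmic study of tax distortions and gave polynomial-time algorithms or approximation schemes in several cases whose untaxed versions are tractable. \citet{CDK10} gave algorithms for linear Fisher markets with transaction costs and taxes, where budgets are fixed and the money paid leaves the market. For linear exchange economies with buyer-dependent rates and redistributed revenue, we know of neither a polynomial-time algorithm nor a hardness result. We give both, and we locate the boundary between them: it lies between two treasuries and three.

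Our negative results concern the class PPAD \citep{Pap94}, which consists of search problems whose solutions are guaranteed by a directed path-following argument, such as the one behind Scarf's algorithm. Finding a fixed point of a piecewise-linear map is complete for this class. A polynomial-time algorithm for a PPAD-hard problem would therefore find such fixed points in general, which is believed to be impossible.

\subsection{Main Contributions}

All of our economies have linear utilities unless stated otherwise, and satisfy the usual connectivity condition (Section~\ref{sec:model}). We first show that the problem is total and has short exact solutions.

\begin{theorem}\label{thm:member}
Every exchange economy with taxes has a rational equilibrium, and finding one is in PPAD.
\end{theorem}

Our main result holds for a very plain tax system. In a \emph{flat-tariff economy}, each agent lives in one country and owns one good. Domestic purchases are untaxed, all imports are taxed at one rate $\tau$, and each country divides its revenue equally among its residents.

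\begin{theorem}\label{thm:three}
For every rational $\tau>0$, finding an equilibrium of a flat-tariff economy with three countries and rate $\tau$ is PPAD-hard.
\end{theorem}

With more countries, the hardness survives a constant relative error in all of the equilibrium conditions (Definition~\ref{def:approx}).

\begin{theorem}\label{thm:const}
For every rational $\tau>0$ there is a constant $\eps>0$ such that finding an $\eps$-approximate equilibrium of a flat-tariff economy with rate $\tau$ is PPAD-hard.
\end{theorem}

Theorem~\ref{thm:three} needs its third country, and Theorem~\ref{thm:const} needs an unbounded number of countries, unless PPAD has polynomial-time algorithms. This follows from two algorithms that allow arbitrary endowments, rates and rebate shares.

\begin{theorem}\label{thm:alg}
Let $\E$ be an exchange economy with $k$ treasuries and bit length $|\E|$.
\begin{itemize}
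\item[(a)] If $k\le2$, an exact equilibrium can be found in time polynomial in $|\E|$.
\item[(b)] An $\eps$-approximate equilibrium can be found in time $(|\E|/\eps)^{O(k)}$.
\end{itemize}
\end{theorem}

Part (a) calls the polynomial-time algorithm for $\ell_\infty$-contractions of the recent preprint \citet{Fearnley26} as a black box. No other result depends on it. The four theorems give the following classification.

\begin{center}
\begin{tabular}{lll}
\toprule
Treasuries & Exact equilibrium & Approximate equilibrium\\
\midrule
$k\le 2$ & polynomial time & polynomial time, with $\eps$ in binary\\
fixed $k\ge3$ & PPAD-complete & fully polynomial scheme\\
unbounded & PPAD-complete & PPAD-complete for a constant $\eps$\\
\bottomrule
\end{tabular}
\end{center}

\noindent\textbf{Implications.} An arbitrarily small uniform tariff takes the linear exchange model from strongly polynomial to PPAD-complete. The same effect occurs for smooth preferences: Theorem~\ref{thm:const} extends to CES utilities with a fixed elasticity greater than one (Corollary~\ref{cor:ces}). Gross substitutability, the standard route to efficient algorithms in untaxed markets, therefore gives no such guarantee once revenue is rebated in many countries.

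\subsection{Techniques Used}

The obstacle to a hardness proof is monotonicity. When transfers are held fixed, more money in one part of a linear economy never lowers a price elsewhere. Tariff revenue escapes this restriction because it is proportional to a \emph{trade flow}, and a flow can fall when prices rise. To exploit this, we let one agent choose among three long trade routes. Each route is a chain of middlemen who pass on a price unchanged while the money crossing each border is partly taxed away. The agent's choice is thus governed by three prices, yet it has almost no effect on them, and it determines the three countries' revenues. An untaxed domestic sector reads the rebates and evaluates an arbitrary piecewise-linear circuit on them. It stores each number as the difference of two prices, in the manner of dual-rail logic, which also cancels the rebates paid to its own members. The outputs set the three prices. This closes a loop whose equilibria solve the two-dimensional fixed-point problem of \citet{Mehta14}.

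The algorithms use the monotonicity that the reduction has to avoid. For fixed transfers, a smoothed and slightly damped market-clearing equation is a contraction in logarithmic prices. What remains is a search over one number per treasury. With two treasuries, Walras' law leaves one free parameter and bisection applies. An accurate solution of the smoothed problem is then made exact by linear programming, a step due to \citet{EY10} that \citet{CKK21} also apply after smoothing in budget-constrained auctions.

\subsection{Taxes in Applied General Equilibrium}

Our model is the pure-exchange, linear-utility case of the Shoven--Whalley models. One treasury corresponds to a government that levies household-specific commodity taxes and returns fixed shares of the total. Several treasuries arise with tariffs, with regional governments, or with taxes earmarked for different groups. Economists have long known that distortions can create multiple equilibria in otherwise well-behaved economies \citep{FS70,Kehoe85}. Multiplicity alone does not imply intractability, as the algorithms of \citet{CRV06} show.

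\subsection{Additional Related Work}

Known hardness results for untaxed markets rely on richer preferences or on production. Examples are Leontief utilities \citep{CSVY06}, separable piecewise-linear concave utilities \citep{CDDT09,VY11,DFHM24}, CES and other non-monotone utilities with complementarities \citep{CPY17}, and linear utilities with piecewise-linear production \citep{GV14}. Untaxed markets with weak gross substitutes admit polynomial-time approximation \citep{CMV05}. Our hard instances have linear utilities and no production.

For untaxed linear markets, PPAD membership follows from the pivoting algorithm of \citet{Eaves76}, and \citet{FHHH24} give a general method for such proofs. We use Eaves' device of a price floor. Theorem~\ref{thm:const} reduces from the threshold games of \citet{PP21}, which \citet{CCPY22} applied to matching markets.

\section{Model}\label{sec:model}

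An \emph{exchange economy with taxes} $\E$ has $n$ agents, $m$ divisible goods in unit supply, and $k$ treasuries. Agent $i$ has utility $u_{ij}\ge0$ per unit of good $j$ and owns $w_{ij}\ge0$ units of it, where $\sum_iw_{ij}=1$. When she buys good $j$, she pays an ad valorem tax at rate $\tau_{ijc}\ge0$ to treasury $c$. She receives a share $\theta_{ic}\ge0$ of the payout of treasury $c$, where $\sum_i\theta_{ic}=1$. All data are rational.

We say that $i$ \emph{values} $j$ if $u_{ij}>0$. We assume throughout that every agent owns part of some good and values some good. We also assume that the following digraph on goods is strongly connected: there is an arc from $j$ to $j'$ if some owner of $j$ values $j'$. In particular, every good is valued by someone.

Put $\lambda_{ij}=1/(1+\sum_c\tau_{ijc})$. At prices $p>0$, agent $i$ pays $q_{ij}=p_j/\lambda_{ij}$ per unit of good $j$, and her \emph{bang-per-buck} for it is $u_{ij}/q_{ij}$. We describe allocations by the tax-inclusive \emph{spending} $b_{ij}\ge0$, which buys $b_{ij}/q_{ij}$ units. The receipts of the sellers of $j$, the revenue of treasury $c$, and the income of agent $i$ under payouts $T\in\R^k_{\ge0}$ are
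\[
r_j(b)=\sum_i\lambda_{ij}b_{ij},\qquad R_c(b)=\sum_{i,j}\tau_{ijc}\lambda_{ij}b_{ij},\qquad I_i(p,T)=\sum_jw_{ij}p_j+\sum_c\theta_{ic}T_c .
\]
All spending ends up with sellers or treasuries. So if every agent $i$ spends exactly $I_i(p,T)$, we have Walras' law:
\begin{equation}\label{eq:walras}
\sum_j\big(r_j(b)-p_j\big)=\sum_c\big(T_c-R_c(b)\big).
\end{equation}

\begin{definition}[Equilibria]\label{def:exact}
A pair $(p,b)$ with $p>0$ is an \emph{equilibrium} if, with $T=R(b)$:
\begin{itemize}
\item[(a)] Purchases are optimal: $b_{ij}>0$ implies $u_{ij}/q_{ij}=\max_lu_{il}/q_{il}$.
\item[(b)] Incomes are spent: $\sum_jb_{ij}=I_i(p,T)$ for all $i$.
\item[(c)] Markets clear: $r_j(b)=p_j$ for all $j$.
\end{itemize}
\end{definition}

\begin{definition}[Approximate Equilibria]\label{def:approx}
For $\eps\in(0,1/2]$, a pair $(p,b)$ with $p>0$ is an \emph{$\eps$-approximate equilibrium} if, with $T=R(b)$:
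\begin{itemize}
\item[(a)] $b_{ij}>0$ implies $u_{ij}/q_{ij}\ge(1-\eps)\max_lu_{il}/q_{il}$.
\item[(b)] $|\sum_jb_{ij}-I_i(p,T)|\le\eps I_i(p,T)$ for all $i$.
\item[(c)] $|r_j(b)-p_j|\le\eps p_j$ for all $j$.
\end{itemize}
\end{definition}

Both notions are invariant under a common scaling of $p$ and $b$.

In a \emph{flat-tariff economy} with rate $\tau$, each agent owns all of one good and nothing else, and we give the agent and her good the same name. The agents are partitioned into countries, each with its own treasury. An agent who buys a foreign good pays the rate $\tau$ to her own country, and there are no other taxes. Each of the $n_c$ residents of country $c$ receives the \emph{rebate} $t_c=T_c/n_c$. We write
\[
\lambda=\frac1{1+\tau},\qquad \mu=1-\lambda .
\]
Of each unit of money spent abroad, $\lambda$ reaches the seller and $\mu$ goes to the buyer's treasury. An agent $i$ in country $c$ has income $I(i)=p(i)+t_c$.

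\subsection{Connections to Piecewise-Linear Fixed Points}

A \emph{linear circuit} is an acyclic circuit built from rational constants, addition, maximum, and multiplication by a rational constant. Let $|F|$ be the bit length of a circuit $F$ together with its domain, which is a rational box.

\begin{theorem}[\citealp{EY10,Mehta14}]\label{thm:fixp}
A linear circuit that maps a box to itself has a rational fixed point of polynomial bit length, and finding one is in PPAD. The problem is PPAD-hard even when the box is $[0,1]^2$.
\end{theorem}

The next lemma is the standard rounding step of \citet{EY10}.

\begin{lemma}\label{lem:round}
There is a polynomial $\rho(\cdot)\ge2$ with the following property. Given a linear circuit $F$ that maps a box to itself, and a rational $x$ in the box with $\|F(x)-x\|_\infty\le2^{-\rho(|F|)}$, an exact fixed point can be found in polynomial time.
\end{lemma}
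\begin{proof}
For each maximum gate, record an argument that attains the maximum at $x$. The points of the box at which these arguments attain the maxima form a polytope, and $F$ is affine on it. Minimizing $\|F(z)-z\|_\infty$ over this polytope is a linear program of size polynomial in $|F|$. For a suitable $\rho$, its value is either zero or greater than $2^{-\rho(|F|)}$. The point $x$ rules out the second case.
\end{proof}

\section{Hardness Results}

We first prove Theorem~\ref{thm:three}. The construction for Theorem~\ref{thm:const} reuses its trade routes.

\subsection{Hardness of Finding Exact Equilibria}

Fix $\tau>0$ and a linear circuit $F:[0,1]^2\to[0,1]^2$, and put $\rho=\rho(|F|)$. Let $\bar F(x)=F(\bar x)$, where $\bar x$ is the projection of $x\in\R^2$ onto $[0,1]^2$. Then $\|F(\bar x)-\bar x\|_\infty\le\|\bar F(x)-x\|_\infty$. By Lemma~\ref{lem:round}, it suffices to find $x\in\R^2$ with $\|\bar F(x)-x\|_\infty\le2^{-\rho}$.

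We encode $x$ by the proportions of a vector $\xi=(\xi_0,\xi_1,\xi_2)$ with $S=\xi_0+\xi_1+\xi_2>0$. Define
\begin{equation}\label{eq:g}
x_c=\frac{8\xi_c}{S}-2,\qquad g_c(\xi)=S\,\big(\bar F_c(x)-x_c\big)\quad(c=1,2),\qquad g_0(\xi)=0 .
\end{equation}
Informally, an \emph{importer} will spend $f_c$ on route $c\in\{0,1,2\}$. A linear function $\xi$ of the three rebates will be close to $f$. The domestic sector will make route $c$ cheaper as $g_c(\xi)$ grows, so the importer uses only routes that nearly maximize $g_c(\xi)$. This will force $g_1$ and $g_2$ to be nearly zero.

\subsubsection{The Economy}

\textbf{The circuit.} In a circuit for $\bar F(x)-x$, replace the input $x_c$ by $8\xi_c-2S$ and each constant $a$ by $aS$. When $S>0$, this multiplies the value of every gate by $S$. The result is a positively homogeneous circuit that computes $(g_1,g_2)$ from $\xi$.

Since $\max(a,b)=a-\min(a-b,0)$, we may use only two kinds of gates. A \emph{linear gate} computes $\sum_u\alpha_{uv}u$ over a nonempty set of earlier gates $u$, with rational coefficients. A \emph{rectifier} computes $\min(u,0)$. By inserting copies, we assume that the argument of each rectifier is a linear gate that feeds nothing else, and that the outputs $\out_1,\out_2$ are linear gates that feed nothing.

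Finally, we create new inputs $\inp_0,\inp_1,\inp_2$ and replace the old ones by three linear gates that compute $W\cdot(\inp_0,\inp_1,\inp_2)^{\top}$. The matrix $W$ has entries in $[-1,1]$ and is fixed in \eqref{eq:W} below. Each of these three gates has all three inputs as arguments, whatever $W$ is.

Let $M$ be the number of gates, including inputs. Let $A\ge2$ be an integer larger than the absolute value of every coefficient, and put $\nu=1/(4AM)$. Give the inputs level $0$, the linear gates other than the outputs distinct levels $1,\dots,D-1$ in topological order, and both outputs level $D$. A rectifier has the level of its argument. We write $\lev(v)$ for the level of $v$.

\textbf{Parameters.} Put $\Gamma=(\lambda\mu)^{-3}$ and $\eta=1/(4800\Gamma)$. The economy will have $n=O(M^2+L)$ agents, where the positive integer $L$ is chosen so that
\begin{equation}\label{eq:L}
(1+\tau)^{2L-2}\ \ge\ 120\,\Gamma n\,\nu^{-D}\,2^{\rho}.
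\end{equation}
The right side grows only linearly in $L$, so $L$ can be taken polynomial in $|F|$ and $1/\tau$. Put $Q=4n/(\lambda\mu)$. The number of agents does not depend on $Q$ or $W$.

\textbf{The agents.} The countries are $0$ (\emph{home}), $1$ and $2$. Agents live at home unless stated otherwise, and all utilities not listed are zero. To \emph{link} agent $i$ to a good $j$ with weight $\pi>0$ means to create a new home agent, called a \emph{relay}, who values only $j$, and to give $i$ utility $\pi$ for the relay's good.

\begin{itemize}
\item \emph{Hub, importer and terminals.} There are agents $h$, $a$, and $B_0,B_1,B_2$. Each terminal $B_c$ values only $h$.

\item \emph{Gate agents.} Each gate $v$ has two agents $v^+$ and $v^-$.
\begin{itemize}
\item For a linear gate $v$ and each argument $u$, put $s=\nu^{\lev(v)-\lev(u)}$. Link $u^+$ to $v^+$ and $u^-$ to $v^-$ with weight $s(A+\alpha_{uv})/2$. Link $u^+$ to $v^-$ and $u^-$ to $v^+$ with weight $s(A-\alpha_{uv})/2$.
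\item For a rectifier $v$ with argument $u$, agent $u^+$ has utility $1$ for each of $v^+$ and $v^-$, and agent $u^-$ values only $v^-$.
\item Link each $\inp_d^+$ to each terminal with weight $1/8$.
\item For $d=1,2$, link $\out_d^-$ to $B_d$, and link $\out_d^+$ to each of the other two terminals, all with weight $1/4$.
\item The weights leaving any agent so far total at most $1/4+3/8$. Link each gate agent, except those of the arguments of rectifiers, to $h$ with the weight that brings her total to $1$.
\end{itemize}

\item \emph{Sources.} Each country $d\in\{0,1,2\}$ has three sources. Two of them value only $\inp_d^+$, and the hub has utility $\eta$ for each of their goods. The third values only $\inp_d^-$, and the hub has utility $2\eta$ for her good. The hub also has utility $1-12\eta$ for the importer's good $a$.

\item \emph{Routes.} Route $c$ is a sequence of agents $a=i_0,i_1,\dots,i_{\ell_c}=B_c$. The inner ones are new agents called \emph{middlemen}. The countries along the routes are
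\[
\text{route }0:\ (0,1)^L,0;\qquad\text{route }1:\ 0,2,(0,1)^L,0;\qquad\text{route }2:\ 0,1,2,(0,1)^L,0,
\]
where $(0,1)^L$ is the pair $0,1$ repeated $L$ times. Every step crosses a border. The importer has utility $1$ for the good $i_1$ of each route. Middleman $i_l$ has utility $1/\lambda$ for $i_{l+1}$. Her utility for her own good is $1$, except that it is $Q$ for the last middleman of a route.
\end{itemize}

Every agent can be reached from the hub and can reach the hub, so the economy is strongly connected.

\subsubsection{Structure of Equilibria}

Fix an equilibrium. We start with the domestic sector.

\begin{lemma}\label{lem:link}
If nobody else values the goods that agent $i$ values, then she divides her income among them in proportion to her utilities. Consequently, a link of weight $\pi$ from $i$ to $j$ adds exactly $\pi I(i)+t_0$ to the receipts of $j$.
\end{lemma}
\begin{proof}
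She buys the whole unit of each such good $j$, so $b_{ij}=q_{ij}$. These goods all have the same bang-per-buck, so $q_{ij}$ is proportional to $u_{ij}$. The weights leaving an agent with links sum to $1$. Hence the relay has income $\pi I(i)+t_0$, and she spends it on $j$ untaxed.
\end{proof}

Let $\val(v)$ be the value of gate $v$ when the circuit receives the inputs $(t_0,\lambda t_1,\lambda t_2)$.

\begin{lemma}\label{lem:signal}
Every gate $v$ satisfies $I(v^+)-I(v^-)=p(v^+)-p(v^-)=\nu^{\lev(v)}\val(v)$.
\end{lemma}
\begin{proof}
The first equality holds because both agents receive $t_0$. Call the common value $z_v$. We prove the second equality by induction.

Consider the input $\inp_d$. By Lemma~\ref{lem:link}, the two sources who buy $\inp_d^+$ together earn from the hub exactly what the third source earns. They receive two rebates to her one, so they spend $t_d$ more than she does. Thus $z_{\inp_0}=t_0$, and $z_{\inp_d}=\lambda t_d$ for $d=1,2$.

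If $v$ is linear, the same number of links enter $v^+$ and $v^-$. The relays' rebates cancel, and Lemma~\ref{lem:link} gives $z_v=\sum_u\nu^{\lev(v)-\lev(u)}\alpha_{uv}z_u$.

Let $v$ be a rectifier with argument $u$. Only $u^+$ values $v^+$, so she buys it, and therefore $p(v^+)\le p(v^-)$. If the inequality is strict, she buys nothing else, and $z_v=z_u<0$. If it is an equality, then $I(u^+)\ge p(v^+)=p(v^-)\ge I(u^-)$, so $z_v=0\le z_u$. In both cases $z_v=\min(z_u,0)$.
\end{proof}

Next we turn to the routes. Let $f_c$ be the importer's spending on route $c$, and put $\Phi=f_0+f_1+f_2=I(a)>0$ and $\bar t=t_0+t_1+t_2$. On a given route, let $\phi_l$ be the spending of $i_l$ on $i_{l+1}$, so that $\phi_0=f_c$. Let $d(l)$ be the country of $i_l$.

\begin{lemma}\label{lem:route}
The following hold.
\begin{itemize}
\item[(i)] $\phi_l=\lambda\phi_{l-1}+t_{d(l)}$ for every middleman $i_l$.
\item[(ii)] $I(h)\le2\Phi$ and $\bar t\le8\Phi/\lambda$.
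\item[(iii)] If $f_c>0$, then $p(B_c)\le p(B_{c'})$ for every route $c'$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Only $i_{l-1}$ and $i_l$ value the good $i_l$. Its market clears, so $i_l$ spends $p(i_l)-\lambda\phi_{l-1}$ on it. The rest of her income $p(i_l)+t_{d(l)}$ is $\phi_l$.

(ii) The sources give $I(\inp_d^+)\ge2\lambda t_d$. The links of weight $1/8$ then give $p(B_c)\ge\lambda\bar t/4$ for every $c$. Terminals spend everything on $h$, so $I(h)\ge\lambda\bar t/4$. Also $\Phi\ge(1-12\eta)I(h)\ge I(h)/2$.

(iii) Every purchase on route $c$ is taxed, so $\mu\phi_l\le T_{d(l)}\le n\bar t$. Together with $p(B_c)\ge\lambda\bar t/4$, this gives $\phi_l\le Qp(B_c)$. Define the \emph{reference price} of middleman $i_l$ to be $p(i_{l+1})$, or $Qp(B_c)$ if she is the last one. By her utilities, she buys her own good only if its price is at most her reference price, and she buys the next good only if it is at least her reference price.

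We claim that $p(i_l)\le Qp(B_c)$ for every middleman. If not, take the last one who violates this. Her price exceeds her reference price, so she buys none of her own good. Then $p(i_l)=\lambda\phi_{l-1}\le Qp(B_c)$, a contradiction.

If $f_c>0$, then all $\phi_l$ are positive by (i). Every middleman on the route buys the next good, so $p(i_1)\ge p(i_2)\ge\dots\ge Qp(B_c)$. Thus the first good costs exactly $Qp(B_c)$ on a route that is used, and at most $Qp(B_{c'})$ on any route $c'$. The three first goods are all foreign and have the same utility, so the importer buys only the cheapest.
\end{proof}

We now recover $f$ from the rebates. Let $e_0,e_1,e_2$ be the unit vectors indexed by countries, and let $t=(t_0,t_1,t_2)$. The taxed purchases are those on the routes, the hub's purchases from the six foreign sources, and the purchases of those sources. By Lemma~\ref{lem:route}(i), the revenue from the routes is linear in $f$ and $t$. Adding the tariff $\mu t_d$ that each foreign source pays out of her rebate, we obtain
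\begin{equation}\label{eq:rev}
Nt=Vf+Jt+y,\qquad N=\operatorname{diag}(n_0,n_1,n_2).
\end{equation}
Here $V$ and $J$ are explicit nonnegative rational matrices that depend only on $\tau$ and $L$. The vector $y$ collects the tariffs on the hub's foreign spending $8\eta I(h)$ and on the part of it that the sources spend again. By Lemma~\ref{lem:route}(ii),
\[
\|y\|_1=\mu(1+\lambda)\,8\eta I(h)\le16\eta\Phi .
\]
A unit of money generates at most one unit of revenue as it travels down a route. So the entries of $V$ lie in $[0,1]$, and those of $N-J$ lie in $[-n,n]$.

\begin{lemma}\label{lem:xi}
The matrix $V$ is invertible, and the entries of $V^{-1}$ are at most $\Gamma$ in absolute value. The vector $\xi=V^{-1}(N-J)t$ satisfies $\|\xi-f\|_1\le\Phi/100$.
\end{lemma}
\begin{proof}
Column $c$ of $V$ is $\mu\sum_{l<\ell_c}\lambda^le_{d(l)}$. With $\beta=\sum_{s<L}\lambda^{2s}\ge1$, the columns are
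\[
V_0=\mu\beta(e_0+\lambda e_1),\qquad V_1=\mu(e_0+\lambda e_2)+\lambda^2V_0,\qquad V_2=\mu(e_0+\lambda e_1+\lambda^2e_2)+\lambda^3V_0 .
\]
Subtracting multiples of $V_0$ turns the last two into $\mu(e_0+\lambda e_2)$ and $\mu\lambda^2e_2$. Hence $|\det V|=\beta\mu^3\lambda^3\ge1/\Gamma$. Every $2\times2$ minor of $V$ is at most $1$ in absolute value, which proves the first claim. By \eqref{eq:rev}, $\xi-f=V^{-1}y$, whose $\ell_1$-norm is at most $48\Gamma\eta\Phi=\Phi/100$.
\end{proof}

We can now complete the construction by setting
\begin{equation}\label{eq:W}
\omega=\frac{\lambda}{3\Gamma n},\qquad W=\omega\,V^{-1}(N-J)\operatorname{diag}(1,1/\lambda,1/\lambda).
\end{equation}
The entries of $W$ lie in $[-1,1]$, as promised. There is no circularity, because $V$, $J$ and $N$ do not depend on the link weights. The economy can be built in time polynomial in $|F|$, $1/\tau$ and the bit length of $\tau$.

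The first three linear gates have the values $\omega\xi$. By Lemma~\ref{lem:xi}, $S=\xi_0+\xi_1+\xi_2$ lies in $[0.99\Phi,1.01\Phi]$, so it is positive. By homogeneity,
\begin{equation}\label{eq:out}
\val(\out_c)=\omega g_c(\xi)\qquad(c=1,2).
\end{equation}

\subsubsection{Extracting a Fixed Point from the Economy}

Define $x$ from $\xi$ by \eqref{eq:g}, and write $g_c$ for $g_c(\xi)$.

\begin{lemma}\label{lem:best}
If $f_c>0$, then $g_c\ge g_{c'}-2^{-\rho}S$ for every $c'\in\{0,1,2\}$.
\end{lemma}
\begin{proof}
The three terminals have the same links from the inputs. Their links from the outputs differ only in that $B_c$, for $c=1,2$, is linked from $\out_c^-$ instead of $\out_c^+$. By Lemmas~\ref{lem:link} and~\ref{lem:signal} and by \eqref{eq:out}, the links deliver $Y-\nu^D\omega g_c/4$ to $B_c$ for each $c\in\{0,1,2\}$, where $Y$ does not depend on $c$.

The only other buyer of $B_c$ is the last middleman. Let $\psi_c$ be the spending along route $c$ of the first agent in the block $(0,1)^L$. This block has the same countries on all routes. So by Lemma~\ref{lem:route}(i), the last middleman delivers $\lambda^{2L}\psi_c+Y'$, where $Y'$ does not depend on $c$. Thus
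\[
p(B_c)=Y+Y'-\nu^D\omega g_c/4+\lambda^{2L}\psi_c .
\]
Parts (i) and (ii) of Lemma~\ref{lem:route} give $0\le\psi_c\le\Phi+\bar t\le10S/\lambda$. If $f_c>0$, part (iii) now gives
\[
g_{c'}-g_c\le\frac{40\lambda^{2L-1}}{\nu^D\omega}\,S=120\,\Gamma n\,\nu^{-D}\lambda^{2L-2}S\le2^{-\rho}S,
\]
where the last step is \eqref{eq:L}.
\end{proof}

\begin{lemma}\label{lem:extract}
$\|\bar F(x)-x\|_\infty\le2^{-\rho}$.
\end{lemma}
\begin{proof}
Recall that $g_0=0$ and $2^{-\rho}\le1/4$. Let $c\in\{1,2\}$. If $f_c\ge\Phi/2$, then Lemma~\ref{lem:xi} gives $\xi_c/S\ge0.49/1.01$. So $x_c>3/2$ and $g_c<-S/2$, which contradicts Lemma~\ref{lem:best} with $c'=0$. Hence $f_1,f_2<\Phi/2$, and therefore $f_0>0$. Lemma~\ref{lem:best} applied to route $0$ gives $g_c\le2^{-\rho}S$.

If $f_c=0$, then $\xi_c/S\le1/99$. So $x_c<-1$ and $g_c>S$, contradicting the bound just proved. Hence $f_c>0$, and Lemma~\ref{lem:best} gives $g_c\ge-2^{-\rho}S$. Dividing both bounds by $S$ finishes the proof.
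\end{proof}

The point $x$ can be computed from any rational equilibrium in polynomial time. Theorem~\ref{thm:three} follows from Lemma~\ref{lem:extract}, Lemma~\ref{lem:round} and Theorem~\ref{thm:fixp}. Adding treasuries that levy no taxes gives hardness in the general model for every $k\ge3$.

\subsection{Hardness of Finding Approximate Equilibria}

The reduction above uses exponentially small price differences. To obtain Theorem~\ref{thm:const}, we instead give each variable of a threshold game its own country and its own route of constant length. The proof is in Appendix~\ref{app:const}.

The same proof covers smooth preferences. An agent with \emph{CES utility} of elasticity $1+\sigma$ and weights $a_{ij}\ge0$ divides her spending in proportion to $a_{ij}q_{ij}^{-\sigma}$. For $\sigma>0$, her demand satisfies gross substitutability. We define $\eps$-approximate equilibria for such agents by putting this rule in place of condition (a) of Definition~\ref{def:approx}.

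\begin{corollary}\label{cor:ces}
For every rational $\tau>0$ there are a constant $\eps>0$ and a positive integer $\sigma$ such that finding an $\eps$-approximate equilibrium is PPAD-hard for flat-tariff economies with rate $\tau$ in which all agents have CES utilities of elasticity $1+\sigma$.
\end{corollary}

\subsection{Implications of the Hardness Results}

Consider any process that adjusts prices and transfers and whose steps take polynomial time. Unless PPAD has polynomial-time algorithms, Theorem~\ref{thm:const} and Corollary~\ref{cor:ces} show that it cannot always reach constant accuracy in polynomially many steps. Also, the reduction for Theorem~\ref{thm:three} is polynomial in $1/\tau$, so that theorem remains true for rates that tend to zero with the size of the economy.

The hardness depends on there being different agents within a country. Suppose that each country has one resident, who gets back all the tariffs she pays. She then meets her budget at untaxed prices, and the equilibria are those of the untaxed economy with utilities $\lambda_{ij}u_{ij}$. In this model, replacing each country by a single linear consumer removes the computational difficulty.

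\section{Existence of Equilibria and Membership in PPAD}

We return to general economies. Let $U\ge\max\{2,n,m,k\}$ be an integer such that all nonzero $u_{ij}$, $w_{ij}$ and $\lambda_{ij}$ lie in $[1/U,U]$, and put $H=(2U^4)^m$. We can take $\log H$ polynomial in $|\E|$. Sellers receive at least a $1/U$ fraction of all spending, and every income is at least $\min_jp_j/U$.

The following bound on price ratios is used both here and in Section~\ref{sec:alg}.

\begin{lemma}\label{lem:gap}
Let $p>0$, $T\ge0$ and $b\ge0$. Suppose that each agent $i$ spends at least $I_i(p,T)/2$ on goods whose bang-per-buck is at least $1/(2m)$ times her best. Suppose also that $r_j(b)\le2p_j$ for every good whose price is not the highest. Then $\max_jp_j<H\min_jp_j$.
\end{lemma}
\begin{proof}
It suffices to show that $s'\le2U^4s$ for any two consecutive distinct prices $s<s'$. Suppose not, and let $C$ be the set of goods priced at most $s$. By strong connectivity, some agent owns part of a good outside $C$ and values a good in $C$. Her best bang-per-buck is at least $1/(U^2s)$. Goods outside $C$ offer her at most $U/s'<1/(2mU^2s)$. So she spends at least $s'/(2U)$ on $C$, and the receipts of $C$ are at least $s'/(2U^2)$. But these receipts are at most $2ms\le2Us$. Hence $s'\le4U^3s\le2U^4s$, a contradiction.
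\end{proof}

\subsection{PPAD Membership of Computing Exact Equilibria}

Consider the box of triples $(p,T,b)$ with $p_j\in[1,H]$, $T_c\in[0,U^2H]$ and $b_{ij}\in[0,U^4H]$, where we keep only the coordinates $b_{ij}$ with $u_{ij}>0$. On this box, every income is at most $(U+U^3)H<U^4H$. Define
\[
\Delta_i=I_i(p,T)-\sum_jb_{ij},\qquad \chi_{ij}=\frac{q_{ij}}{u_{ij}}-\min_{l:\,u_{il}>0}\frac{q_{il}}{u_{il}}\ \ge0 .
\]
Let $\Psi$ be the map that makes the simultaneous replacements
\[
p_j\leftarrow r_j(b),\qquad T_c\leftarrow R_c(b),\qquad b_{ij}\leftarrow b_{ij}+\Delta_i-\chi_{ij},
\]
and then projects onto the box. It is computed by a linear circuit of polynomial size. Theorem~\ref{thm:member} follows from Theorem~\ref{thm:fixp} and the next lemma.

\begin{lemma}\label{lem:psi}
If $(p,T,b)$ is a fixed point of $\Psi$, then $(p,b)$ is an equilibrium.
\end{lemma}
\begin{proof}
If $\Delta_i<0$, then all $b_{ij}$ are zero, so $\Delta_i=I_i>0$. If $\Delta_i>0$, then $b_{ij}=U^4H>I_i$ for a good with $\chi_{ij}=0$, so $\Delta_i<0$. Both cases are contradictory, so $\Delta_i=0$. It follows that $b_{ij}=0$ whenever $\chi_{ij}>0$.

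Let $X=\sum_jp_j+\sum_cT_c$ be the total spending. We have $T\le R(b)$ and $\sum_cR_c(b)\le(1-1/U)X$. Hence $X\le U\sum_jp_j\le U^2H$. The projection therefore does not affect $T$, and $T=R(b)$. This proves conditions (a) and (b).

By \eqref{eq:walras}, $\sum_j(r_j-p_j)=0$. If some market does not clear, then one good has $r_j>p_j$ and another has $r_j<p_j$. The first has price $H$ and the second has price $1$. Every good with $p_j<H$ has $r_j\le p_j$, so this contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Rounding Approximate Equilibria}

\begin{lemma}\label{lem:exact}
There is a polynomial $\rho'(\cdot)$ such that any rational $\eps$-approximate equilibrium with $\eps\le2^{-\rho'(|\E|)}$ can be turned into an exact equilibrium in polynomial time.
\end{lemma}
\begin{proof}
Assume $\eps\le1/U$. Scale $(p,b)$ so that $\min_jp_j=1$, and put $T=R(b)$. By Lemma~\ref{lem:gap}, all prices are below $H$. Total spending is at most $U\sum_jr_j\le(1+\eps)U^2H$, and total revenue is at most $1-1/U$ times that. So $(p,T,b)$ lies in the box.

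We have $|r_j-p_j|\le\eps H$ and $|\Delta_i|\le\eps U^4H$. If $b_{ij}>0$, then $\chi_{ij}\le2\eps U^2H$. If $b_{ij}=0$, then $\Psi$ moves this coordinate by at most $|\Delta_i|$. Hence $\Psi$ moves the point by at most $2\eps U^4H$ in each coordinate. Now apply Lemmas~\ref{lem:round} and~\ref{lem:psi}.
\end{proof}

\section{Algorithms for Few Treasuries}\label{sec:alg}

We prove Theorem~\ref{thm:alg} in this section. We first define a smoothed economy in which the payouts $T$ determine all prices. We then show that it suffices to find payouts that nearly equal the resulting revenues, and finally we search for them.

\subsection{The Smoothed Economy}

Fix $\sigma\ge1$ and $0<\delta\le1/(10m)$. Given $p>0$ and $T>0$, let agent $i$ spend
\begin{equation}\label{eq:soft}
b_{ij}=I_i(p,T)\,\frac{(u_{ij}/q_{ij})^\sigma}{\sum_l(u_{il}/q_{il})^\sigma}.
\end{equation}
A good whose bang-per-buck is below $1/(2m)$ times her best gets less than a $1/(2m)$ share of her income. So the first hypothesis of Lemma~\ref{lem:gap} always holds. We replace market clearing by the damped equations
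\begin{equation}\label{eq:damp}
r_j(b)=p_j^{1+\delta}\qquad\text{for all }j.
\end{equation}
After multiplication by $p_j^\sigma$, they read $p_j^{1+\sigma+\delta}=K_j(p,T)$, where
\[
K_j(p,T)=\sum_i\frac{\lambda_{ij}(\lambda_{ij}u_{ij})^\sigma\,I_i(p,T)}{\sum_l(\lambda_{il}u_{il}/p_l)^\sigma}>0 .
\]
Define $G_T:\R^m\to\R^m$ by $G_T(y)_j=\ln K_j(e^y,T)/(1+\sigma+\delta)$. Put
\[
\gamma=\frac{\delta}{1+\sigma+\delta},\qquad\Lambda=1+\ln(U^3H/\delta).
\]

\begin{lemma}\label{lem:smooth}
The map $G_T$ is monotone and is a $(1-\gamma)$-contraction in the $\ell_\infty$-norm. Hence \eqref{eq:damp} has a unique solution $p(T)$. Write $b(T)$ for the spending at this solution, $R(T)$ for the revenue, and $P(T)=\max_jp_j(T)$.
\begin{itemize}
\item[(i)] If $e^{-s}T\le T'\le e^sT$, then passing from $T$ to $T'$ changes each price by a factor of at most $e^s$, and each revenue by a factor of at most $e^{3\sigma s}$.
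\item[(ii)] If $\sum_c(T_c-R_c(T))\le1$, then $P(T)\le m/\delta$ and total spending is at most $2U^2P(T)$. If in addition $P(T)\ge U^{-3}$, then $|\ln p_j(T)|\le\Lambda-1$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $K_j$ is nondecreasing in $(p,T)$ and homogeneous of degree $1+\sigma$. So $y'\le y+s\mathbf 1$ with $s\ge0$ implies $G_T(y')\le G_T(y)+(1-\gamma)s\mathbf 1$. This proves the first claim.

(i) Let $z=\|\ln p(T)-\ln p(T')\|_\infty$. Incomes change by a factor of at most $e^{\max(s,z)}$, and the denominators in $K_j$ by at most $e^{\sigma z}$. Hence $(1+\sigma+\delta)z\le\max(s,z)+\sigma z$, which forces $z\le s$. By \eqref{eq:soft}, each $b_{ij}$ then changes by a factor of at most $e^{s+2\sigma s}\le e^{3\sigma s}$.

(ii) Write $P=P(T)$. By \eqref{eq:walras}, $\sum_j(p_j^{1+\delta}-p_j)\le1$. Each term is at least $-1$, so $\delta P\ln P\le P(P^\delta-1)\le m$. Since $m/\delta>e$, this gives $P\le m/\delta$. Then $p_j^\delta\le\delta^{-2\delta}\le2$, so $r_j\le2p_j$ for all $j$. Total spending is at most $U\sum_jr_j\le2U^2P$, and Lemma~\ref{lem:gap} gives $\min_jp_j\ge P/H$. The last claim follows.
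\end{proof}

Given $\eps\in(0,1/2]$, we set
\[
\zeta=\frac{\eps}{16U^2H},\qquad\sigma=\Big\lceil\frac3\eps\ln\frac{2U^4}{\zeta}\Big\rceil,\qquad\eta=\frac{\zeta}{8U^3}.
\]
Each algorithm will choose its own $\delta$. Call $T$ \emph{balanced} if
\[
\delta\,|\ln p_j(T)|\le\eps/10\ \text{ for all }j,\qquad\text{and}\qquad|T_c-R_c(T)|\le\eps T_c/8+\zeta P(T)\ \text{ for all }c .
\]

\begin{lemma}\label{lem:balanced}
Let $T$ be balanced. Form $b'$ from $b(T)$ by deleting every purchase whose bang-per-buck is below $1-\eps/2$ times the buyer's best, and possibly others below $1-\eps/3$ times her best. Then $(p(T),b')$ is an $(\eps/2)$-approximate equilibrium.
\end{lemma}
\begin{proof}
Write $P=P(T)$ and $I_i=I_i(p(T),T)$. Balance gives $|r_j(b(T))-p_j|\le\eps p_j/8$. Hence total spending is at most $2U^2P$, and Lemma~\ref{lem:gap} gives $p_j\ge P/H$ and $I_i\ge P/(UH)$. In particular,
\[
\zeta P\le\eps p_j/16\qquad\text{and}\qquad U\zeta P\le\eps I_i/16 .
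\]
Each deleted purchase of agent $i$ is at most $(1-\eps/3)^\sigma I_i\le\zeta I_i/(2U^4)$. So at most $\zeta P$ is deleted in total. Conditions (a) and (c) follow.

For (b), we have
\[
|I_i(p,R(b'))-I_i|\le\sum_c\theta_{ic}\big(\eps T_c/8+2\zeta P\big)\le\eps I_i/4 .
\]
The spending of agent $i$ is within $\eps I_i/16$ of $I_i$. It therefore differs from $I_i(p,R(b'))$ by at most $5\eps I_i/16\le(\eps/2)\,I_i(p,R(b'))$.
\end{proof}

These bounds leave room for numerical error. If we approximate the prices within relative error $\eps/100$ and $b'$ within $\ell_1$-error $\zeta P$, keeping deleted entries at zero, we get a rational $\eps$-approximate equilibrium. The map $G_T$ is a composition of affine maps and log-sum-exp functions, so it can be evaluated to any polynomial number of bits in polynomial time, even when $\sigma$ is given in binary.

\subsection{An Approximation Scheme for a Fixed Number of Treasuries}

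\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Choose $\delta\le1/(10m)$ with $\delta\Lambda\le\eps/10$. Both $\sigma$ and $1/\delta$ can be taken polynomial in $|\E|$ and $1/\eps$. Put $Z=2U^2m/\delta+1$.

By Lemma~\ref{lem:smooth}(i), the map $T\mapsto(\min\{Z,R_c(T)+\eta\})_c$ is continuous on $[\eta,Z]^k$. Let $T^*$ be a fixed point, which exists by Brouwer's theorem. Then $\sum_c(T^*_c-R_c(T^*))\le k\eta\le1$. By Lemma~\ref{lem:smooth}(ii), each $R_c(T^*)$ is at most $Z-1$, so $T^*_c=R_c(T^*)+\eta$ for all $c$. Now \eqref{eq:walras} gives $\sum_j(p_j^{1+\delta}-p_j)=k\eta>0$. Hence $P(T^*)>1$, and $|\ln p_j(T^*)|\le\Lambda-1$ for all $j$.

Put $s=\eps/(100\sigma)$, and consider the grid of vectors in $[\eta,Z]^k$ whose coordinates have the form $\eta(1+s)^l$ for integers $l\ge0$. It has $(|\E|/\eps)^{O(k)}$ points. One of them, $T$, is within a factor $e^s$ of $T^*$ in every coordinate. By Lemma~\ref{lem:smooth}(i), we have $|\ln p_j(T)|\le\Lambda$, $P(T)\ge e^{-s}$, and
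\[
|T_c-R_c(T)|\le\big(e^s-1+e^{3\sigma s}-1\big)T^*_c+\eta\le\eps T_c/8+\zeta P(T).
\]
So $T$ is balanced.

At each grid point, the algorithm approximates $p(T)$ by iterating $G_T$ from $0$. This takes polynomial time because $1/\gamma$ is polynomial. It then forms the rational candidate described after Lemma~\ref{lem:balanced} and tests Definition~\ref{def:approx} exactly. At least one candidate passes.
\end{proof}

\subsection{Exact Equilibria for Two Treasuries}

Here $\eps$ is exponentially small, so plain iteration is too slow. We use the following result, whose underlying algorithm Fearnley attributes to OpenAI. A quasipolynomial algorithm was given by \citet{SF26}.

\begin{theorem}[{\citealp[Theorem 4.1]{Fearnley26}}]\label{thm:contr}
Given rationals $\gamma',\eps'\in(0,1)$ in binary, and oracle access to a map $g:[0,1]^m\to[0,1]^m$ that is a $(1-\gamma')$-contraction in the $\ell_\infty$-norm, a point $y$ with $\|g(y)-y\|_\infty\le\eps'$ can be found with polynomially many queries and in polynomial time.
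\end{theorem}

Since $G_T$ can only be evaluated approximately, we first replace it by an exactly computable contraction.

\begin{lemma}\label{lem:inner}
Given $T$, $\sigma$, $\delta$ and $s>0$ in binary, the vector $\ln p(T)$ can be computed within $\ell_\infty$-error $3s/\gamma$ in polynomial time.
\end{lemma}
\begin{proof}
Take a positive multiple $\varrho$ of $s$, of polynomial bit length, with $\varrho\ge\|G_T(0)\|_\infty/\gamma$. Then $G_T$ maps the cube $[-\varrho,\varrho]^m$ to itself. At each point of the grid of mesh $s$, let $g$ be an approximation of $G_T$ within $\gamma s/(4m)$, computed by a fixed procedure and projected onto the cube. Extend $g$ linearly over Kuhn's triangulation. Then $g$ can be evaluated exactly in polynomial time, and $\|g-G_T\|_\infty\le2s$.

A simplex of the triangulation has vertices $y^0\le y^1\le\dots\le y^m=y^0+s\mathbf 1$, where each step increases a different coordinate by $s$. Since $G_T$ is monotone, the gradient of $g_j$ on this simplex has $\ell_1$-norm
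\[
\frac1s\sum_{l=1}^m\big|g_j(y^l)-g_j(y^{l-1})\big|\le\frac{G_T(y^m)_j-G_T(y^0)_j}{s}+\frac\gamma2\le1-\frac\gamma2 .
\]
So $g$ is a $(1-\gamma/2)$-contraction. After rescaling the cube, Theorem~\ref{thm:contr} finds $y$ with $\|g(y)-y\|_\infty\le s$. Then $\|G_T(y)-y\|_\infty\le3s$, and $y$ is within $3s/\gamma$ of the fixed point of $G_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
By adding a treasury that levies no taxes, we may assume $k=2$. Take $\eps=2^{-\rho'(|\E|)}$ as in Lemma~\ref{lem:exact}. Choose $\delta\le1/(10m)$, of polynomial bit length, with $\delta\Lambda\le\zeta/(8U)$. By Lemmas~\ref{lem:exact}, \ref{lem:balanced} and~\ref{lem:inner}, it suffices to find a balanced $T$.

Consider $T=(z,1-z)$ for $z\in[\eta,1-\eta]$, and write $P=P(T)$. The payouts sum to $1$, so Lemma~\ref{lem:smooth}(ii) applies. Total spending is at least $1$, which gives $P\ge1/(2U^2)\ge U^{-3}$. Hence $\eta\le\zeta P/8$ and $|\ln p_j|\le\Lambda$, so the first condition for balance holds. By \eqref{eq:walras},
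\begin{equation}\label{eq:sum}
\big|(T_1-R_1(T))+(T_2-R_2(T))\big|=\Big|\sum_jp_j(p_j^\delta-1)\Big|\le2mP\delta\Lambda\le\zeta P/4 .
\end{equation}
Put $\varphi(z)=R_1(T)-z$. By \eqref{eq:sum}, $T$ is balanced whenever $|\varphi(z)|\le\zeta P/2$.

Revenues are nonnegative. So $\varphi(\eta)\ge-\eta$, and \eqref{eq:sum} gives $\varphi(1-\eta)\le\eta+\zeta P/4\le\zeta P/2$. Using Lemma~\ref{lem:inner}, we can evaluate $\varphi$ within $\eta/4$ in polynomial time. If the estimate at $\eta$ is at most $\eta$, or the estimate at $1-\eta$ is at least $-\eta$, then that endpoint is balanced.

Otherwise $\varphi(\eta)>0>\varphi(1-\eta)$. By Lemma~\ref{lem:smooth}, $\varphi$ is Lipschitz with constant at most $1+(3\sigma/\eta)(2U^2m/\delta)$, a number of polynomial bit length. We bisect, stopping as soon as an estimate is at most $\eta$ in absolute value. Until then, every estimate has the correct sign. So after polynomially many steps we stop at a point with $|\varphi(z)|\le2\eta\le\zeta P/2$, which is balanced.
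\end{proof}

\section{Conclusion}

The complexity of linear exchange economies with taxes is governed by the number of treasuries. Two treasuries leave a one-dimensional search around a contraction, and three can encode an arbitrary two-dimensional fixed-point problem. With many countries, an arbitrarily small flat tariff makes even constant accuracy PPAD-hard.

Several questions remain. Our algorithm for two treasuries relies on a general method for contractions, and a direct or strongly polynomial algorithm would be of interest even for one government. Corollary~\ref{cor:ces} uses a large elasticity when the tariff is small, so it is natural to ask for the exact trade-off between the two. Finally, our algorithms do not cover production, where the complexity with a single government and taxes on intermediate inputs remains to be determined.

\appendix

\section{Proof of Theorem~\ref{thm:const} and Corollary~\ref{cor:ces}}\label{app:const}

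A \emph{threshold game} is a directed graph. A \emph{$\kappa$-equilibrium} assigns a number $x_v\in[0,1]$ to each vertex so that
\[
\sum_{u\to v}x_u>\tfrac12+\kappa\ \Rightarrow\ x_v\le\kappa,\qquad\sum_{u\to v}x_u<\tfrac12-\kappa\ \Rightarrow\ x_v\ge1-\kappa .
\]
There is a constant $\kappa>0$ for which finding a $\kappa$-equilibrium is PPAD-hard, even when all in-degrees and out-degrees are at most three (\citealp{PP21}; we use the statement in \citealp{CCPY22}).

Fix such a game with $N$ vertices. Put $\alpha=\lambda/(3(1+\lambda))$ and $Q=20/\alpha$. We use three constants, chosen in this order: a large integer $L$, a large multiple $K$ of $3$ with $K\ge4L^2/\lambda$, and a small rational $\eps>0$. The constants hidden in $O(\cdot)$ may depend on $\tau$, $L$ and $K$, but not on $\eps$ or the game. We write $o(1)$ for a quantity that can be made smaller than any given constant, uniformly over all games, by choosing $L$, $K$ and $\eps$ in this order.

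There is a home country $0$ with a hub $h$, and there is one country for each vertex. For each vertex $v$, we create the following agents.
\begin{itemize}
\item A route $a_v=i_0,i_1,\dots,i_{2L}=B_v$ whose countries alternate $0,v,0,\dots,v,0$. The importer $a_v$ has utility $N$ for $h$ and $10/\lambda$ for $i_1$. Middleman $i_l$ has utility $1/\lambda$ for $i_{l+1}$ and $1$ for her own good, except that the last one has utility $Q$ for her own good. The terminal $B_v$ values only $h$.
\item $K$ \emph{recipients} in country $v$. For each arc $v\to w$, a separate group of $K/3$ of them values only $B_w$. The remaining ones value only $h$.
\item $K$ \emph{fillers} at home, who value only $h$.
\end{itemize}
The hub has utility $1$ for each importer's good and $\eps$ for the good of each recipient and filler. The economy is strongly connected. Country $v$ has $K+L$ residents, and home has at least $NK$.

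Fix an $\eps$-approximate equilibrium. We use conditions (b) and (c) of Definition~\ref{def:approx}, the fact that agents buy only goods they value, and the following two properties.
\begin{itemize}
\item[(P1)] After scaling, $q_{hj}=(1+O(\eps))u_{hj}$ for every good $j$ that the hub values.
\item[(P2)] If an agent values exactly two goods and spends more than an $\eps$ fraction of her income on one of them, then its bang-per-buck is at least $1-\eps$ times that of the other.
\end{itemize}
Both follow from condition (a). For (P1), note that the hub must buy each of these goods, since nobody else values them.

By (P1), we have $p(a_v)=1+O(\eps)$, and the goods of recipients and fillers have price $O(\eps)$. Adding up the hub's spending gives
\begin{equation}\label{eq:hub}
p(h)+t_0=N(1+O(\eps)).
\end{equation}
On the route of $v$, let $\phi_l$ be the spending of $i_l$ on $i_{l+1}$, let $d(l)$ be her country, and put $f_v=\phi_0$. Reference prices are defined as in the proof of Lemma~\ref{lem:route}. Let $\phi^*$ be the largest $\phi_l$ on any route, and let $t^*$ be the largest rebate in any country.

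\begin{lemma}\label{lem:apriori}
The prices of all middlemen and terminals are $O(1)$. Moreover, $\phi^*\le2+O(\eps)$ and $t^*\le2L/(\lambda K)+O(\eps)$, and on the route of each vertex $v$,
\begin{align}
\phi_l&=\lambda\phi_{l-1}+t_{d(l)}+O(\eps),\label{eq:a1}\\
(\lambda K+L)\,t_v&=\mu\sum_{l\ \mathrm{odd}}\phi_l+O(\eps),\label{eq:a2}\\
p(i_1)&\le\max\{Qp(B_v),\phi^*\}+O(\eps).\label{eq:a3}
\end{align}
\end{lemma}
\begin{proof}
Let $Z$ be the maximum of $1$, $\phi^*$, $t^*$ and the prices of all middlemen and terminals. We prove the stated relations with $O(\eps Z)$ in place of $O(\eps)$, and then show that $Z=O(1)$.

A middleman's budget and the market for her good give \eqref{eq:a1}, as in Lemma~\ref{lem:route}(i). Since $f_v\le1+t_0+O(\eps Z)$, it follows that
\[
\phi^*\le1+2Lt^*+O(\eps Z).
\]
Treasury $v$ pays out $(K+L)t_v$. It collects $\mu\sum_{l\text{ odd}}\phi_l$ on the route and $\mu Kt_v+O(\eps Z)$ from the recipients, which gives \eqref{eq:a2}. The home treasury collects at most $N(L\phi^*+O(\eps))$ and divides it among at least $NK$ residents. Therefore
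\[
t^*\le L\phi^*/(\lambda K)+O(\eps Z).
\]
As $K\ge4L^2/\lambda$, the last two displays give the bounds on $\phi^*$ and $t^*$.

Consider a middleman $i_l$. If she spends more than an $\eps$ fraction of her income on her own good, then by (P2) its price is at most her reference price plus $O(\eps Z)$. Otherwise, market clearing gives $p(i_l)\le\phi^*+O(\eps Z)$. Backward induction along the route proves \eqref{eq:a3}, and it proves the same bound for every middleman.

A terminal is bought by one middleman and at most $K$ recipients, so its price is $O(1+\eps Z)$. We have now bounded every quantity in the definition of $Z$ by $O(1+\eps Z)$. Hence $Z=O(1)$ for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:terminal}
For every $v$, we have $I(a_v)=1+o(1)$, $p(h)/N=1+o(1)$, and
\[
p(B_v)=\alpha\sum_{u\to v}f_u+o(1).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:apriori}, $L^2t^*=o(1)$. Together with (P1) and \eqref{eq:hub}, this gives the first two claims. By \eqref{eq:a1}, $|\phi_l-\lambda^lf_v|\le2Lt^*+O(\eps)$. Substituting into \eqref{eq:a2},
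\[
\lambda Kt_v=\frac{\mu\lambda(1-\lambda^{2L})}{1-\lambda^2}\,f_v+o(1)=3\alpha f_v+o(1).
\]
So for each arc $u\to v$, the $K/3$ recipients assigned to it deliver $\lambda Kt_u/3+O(\eps)=\alpha f_u+o(1)$ to $B_v$. The last middleman delivers $\lambda\phi_{2L-1}=o(1)$. The third claim follows from market clearing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Put $x_v=\min\{f_v,1\}$. By Lemma~\ref{lem:terminal}, $x_v=f_v+o(1)$, and so
\[
Qp(B_v)=20\sum_{u\to v}x_u+o(1).
\]
The importer's bang-per-buck is $N/p(h)=1+o(1)$ for the hub's good and $10/p(i_1)$ for her route.

Suppose that $x_v<1-\kappa$. Then the importer spends at least $\kappa-o(1)$ on $h$, so (P2) gives $p(i_1)\ge10-o(1)$. Since $\phi^*\le2+o(1)$, \eqref{eq:a3} gives $Qp(B_v)\ge10-o(1)$. Hence $\sum_{u\to v}x_u\ge1/2-o(1)\ge1/2-\kappa$.

Suppose that $x_v>\kappa$. By \eqref{eq:a1}, every $\phi_l$ on the route is at least $\lambda^{2L}\kappa-O(\eps)$. Incomes on the route are $O(1)$ and $\eps$ is chosen last, so (P2) applies to all of these purchases. It gives $p(i_1)\le10+o(1)$, and it shows that each middleman's price is at least $1-\eps$ times her reference price. Hence $Qp(B_v)\le10+o(1)$, and $\sum_{u\to v}x_u\le1/2+o(1)\le1/2+\kappa$.

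These are the contrapositives of the two conditions for a $\kappa$-equilibrium. The economy has $O(N)$ agents, and $\eps$ depends only on $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ces}]
Choose an integer $\sigma\ge1$ with $(1+\eps)(1-\eps)^\sigma\le\eps$. Give the hub the CES weights $a_{hj}=u_{hj}^{\sigma+1}$, and give every other agent the weights $a_{ij}=u_{ij}^\sigma$. Then (P2) holds by the choice of $\sigma$. The hub spends $Cu_{hj}^{\sigma+1}q_{hj}^{-\sigma}$ on good $j$, for some $C$ that does not depend on $j$. By market clearing, this amount is within a factor $1\pm\eps$ of $q_{hj}$. Scaling so that $C=1$ gives (P1). The proof of Theorem~\ref{thm:const} now applies unchanged.

Approximate equilibria exist in these economies. Indeed, CES spending is the rule \eqref{eq:soft} with utilities $a_{ij}^{1/\sigma}$. The fixed point $T^*$ in the proof of Theorem~\ref{thm:alg}(b) is balanced for every $\sigma\ge1$, and the proof of Lemma~\ref{lem:balanced} with nothing deleted gives conditions (b) and (c).
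\end{proof}

\end{document}
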